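\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\range}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}[1]{\left|#1\right|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Neighborhoods of the range of super-Brownian motion]
{A martingale proof of the volume asymptotics for the range of
super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a super-Brownian motion in $\R^d$, $d\geq 4$. Delmas proved that
the volume of the $\eps$-neighborhood of its range, suitably normalized,
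converges almost surely to a multiple of the occupation measure. We give a
short proof of this theorem. The difference between the two quantities is
written as a single stochastic integral, and It\^o's isometry bounds it in
terms of the probability of hitting one ball. The proof also gives the
necessary and sufficient condition on $X_0$ for the result to hold from time
$0$. The versions for the Brownian snake and for the integrated
super-Brownian excursion follow.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=(X_t,t\geq 0)$ be a super-Brownian motion in $\R^d$. Its range after
time $t$, denoted by $\range_t(X)$, is the closure of
$\bigcup_{s\geq t}\supp X_s$. We write $\val{A}$ for the Lebesgue measure of
a set $A$, and $A^\eps$ for its closed $\eps$-neighborhood. Tribe \cite{Tri}
showed that, for $d\geq 3$, the measure $X_t$ can be recovered from the
volumes of the sets $(\supp X_t)^\eps$. This was extended to $d=2$ by
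Kallenberg \cite{Kal} and to stable branching by He \cite{He}. The
corresponding theorem for the range is the main result of Delmas \cite{Del}.
Set $\varphi_4(\eps)=\log(1/\eps)$, and $\varphi_d(\eps)=\eps^{4-d}$ for
$d\geq 5$. Then, for $d\geq 4$, $t>0$ and any Borel set $A$, almost surely
\[
\lim_{\eps\to 0}\varphi_d(\eps)\val{\range_t(X)^\eps\cap A}
=C_0\int_t^\infty X_s(A)\,ds,
\]
where $C_0$ is a dimensional constant. The value $t=0$ is allowed in
\cite{Del} when $\supp X_0$ is bounded with upper box dimension less than
$4$. Discrete analogues were obtained by Le Gall and Lin \cite{LGL}.

The proof in \cite{Del}, the only one we know of, expands the square of the
difference between the two sides under the excursion measure of the Brownian
snake. This leads to the probability of hitting two balls, and to the
occupation measure on the event that a ball is hit. These are estimated with
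the law of the first hitting path, time reversal, and an excursion
decomposition between the first and the last hit. A further argument controls
the overlaps between different snakes.

We give a proof (theorem \ref{th:main}) in which the square is never expanded
and none of these tools is needed. Here is the idea. Let $M$ be the
martingale measure of $X$, $G$ the Green function, and $e^{-u_\eps(x)}$ the
probability that the process started at $\delta_x$ avoids the ball
$B(0,\eps)$. Let $Z^y_s$ be the conditional probability, given the past at
time $s$, that $X$ never charges $B(y,\eps)$. It is an exponential
martingale. Integrating in $y$ suggests that, up to its mean,
$\varphi_d(\eps)\val{\range_0(X)^\eps\cap A}-C_0\int_0^\infty X_s(A)ds$ equals
\[
\int_0^\infty\!\!\int\left[\int_A
\big(Z^y_s\,\varphi_d(\eps)u_\eps(x-y)-C_0G(x-y)\big)\,dy\right]M(ds,dx).
\]
The integrand is small, since $\varphi_d(\eps)u_\eps$ is close to $C_0G$ and
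$Z^y_s$ is close to $1$ for most $y$. The only delicate region is
$\val{x-y}<2\eps$, where $u_\eps$ blows up. There the Cauchy--Schwarz
inequality and It\^o's isometry, read backwards, bound the contribution by
the variance of an indicator function. The argument is the same in all
dimensions $d\geq 4$. It shows moreover that $t=0$ is allowed if and only if
$\varphi_d(\eps)\val{(\supp X_0)^\eps}\to 0$.

Several ingredients come from earlier work. Approximating a hitting event by
Laplace functionals of the occupation measure is the method of Iscoe
\cite{Is86,Is88}. The associated exponential martingales are standard, and
explicit integral representations of Clark type for superprocesses are due to
Evans and Perkins \cite{EP}. The leading term of $u_\eps$ was found in
\cite{DIP}, and a finer expansion is in \cite{Del}. Three routine steps
follow \cite{Del}: the Borel--Cantelli and monotonicity argument, the
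reduction to $t=0$, and the passage from the snake to the integrated
super-Brownian excursion (ISE). No result of \cite{Del} is used, and neither
is Tribe's theorem. We do not revisit the results of \cite{Del} on
capacities.

The paper is arranged as follows. Section \ref{sec:prel} lists the classical
facts on which we rely. In section \ref{sec:range} we state the theorem and
derive it, with its versions for the snake and for ISE, from an $L^2$ bound
(proposition \ref{prop:L2}). This bound is proved in section \ref{sec:proof}.
The appendix contains the proofs of two lemmas: a form of the martingale
problem for potentials, and an estimate on $u_\eps$.

\section{Preliminaries on super-Brownian motion}
\label{sec:prel}

Throughout, $d\geq 4$. Let $M_f$ be the space of finite measures on $\R^d$,
and write $(\nu,f)=\int f\,d\nu$. The open ball with center $x$ and radius
$r$ is $B(x,r)$. Besides $A^\eps=\{x;\ d(x,A)\leq\eps\}$ we use the open
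neighborhood $A^{(\eps)}=\{x;\ d(x,A)<\eps\}$. We let $(P_t)$ be the Brownian
semigroup, and set
\[
G(z)=\frac{\Gamma(d/2-1)}{2\pi^{d/2}}\val{z}^{2-d},
\qquad Gf=G*f=\int_0^\infty P_tf\,dt .
\]
The letter $c$ denotes a finite positive constant which may change at each
occurrence.

\subsection{The process and its martingale measure}

We use the normalization of \cite{Del}. Under $\P_\nu$, $X$ is the continuous
$M_f$-valued Markov process started at $\nu$ such that, for bounded
$f\geq 0$,
\[
\E_\nu\big[e^{-(X_t,f)}\big]=e^{-(\nu,v_t)},\quad\text{where}\quad
v_t+2\int_0^tP_s[v_{t-s}^2]\,ds=P_tf .
\]
The following facts can be found in \cite[chapter II and section III.1]{Per}.
We have $\E_\nu[(X_s,f)]=(\nu,P_sf)$ and
$\E_\nu[(X_s,1)^2]=(\nu,1)^2+4s(\nu,1)$. The process reaches $0$ in finite
time and stays there. The set $\range_t(X)$ is a.s.\ compact if $t>0$, and
also for $t=0$ if $\supp\nu$ is compact.

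The occupation measure
\[
\mu=\int_0^\infty X_s\,ds
\]
is therefore finite, and it a.s.\ gives no mass to any fixed Lebesgue null
set. For an open set $O$ the map $s\mapsto X_s(O)$ is lower semicontinuous,
so $\range_0(X)=\supp\mu$.

There is an orthogonal martingale measure $M$, see \cite[section II.5]{Per},
such that for $f\in C_b^2(\R^d)$
\begin{equation}\label{eq:MP}
(X_s,f)=(\nu,f)+\int_0^s(X_r,\tfrac12\Delta f)\,dr
+\int_0^s\!\!\int f(x)\,M(dr,dx).
\end{equation}
For every bounded predictable integrand $H_r(x)$, the process
$\int_0^s\!\int H\,dM$ is a continuous $L^2$ martingale with quadratic
variation $4\int_0^s(X_r,H_r^2)\,dr$. Such integrals commute with integration
over a parameter, when the integrand is bounded and jointly measurable and
the parameter space has finite measure \cite[theorem 2.6]{Wal}. We need
\eqref{eq:MP} for potentials; this extension is checked in section
\ref{sec:appgreen}.

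\begin{lem}\label{lem:green}
Let $f$ be a Borel function such that $\val{f(x)}\leq c(1+\val{x})^{-4}$.
Then $Gf$ is bounded and continuous, and a.s.\ for all $s\geq 0$,
\begin{equation}\label{eq:green}
(X_s,Gf)+\int_0^s(X_r,f)\,dr=(\nu,Gf)+\int_0^s\!\!\int Gf(x)\,M(dr,dx).
\end{equation}
\end{lem}

Finally we recall Iscoe's formula \cite{Is86}. If $g\geq 0$ is smooth with
compact support, there is a function $v\geq 0$ such that, for all
$\nu\in M_f$,
\begin{equation}\label{eq:iscoe}
\E_\nu\big[e^{-(\mu,g)}\big]=e^{-(\nu,v)}\quad\text{and}\quad v+2G(v^2)=Gg .
\end{equation}

\subsection{Hitting probabilities of balls}

At a fixed time we only need the following upper bound, from
\cite[theorem 3.1]{DIP} (see also \cite[theorem III.5.11]{Per}). For
$0<\eps\leq\sqrt t$ and $y\in\R^d$,
\begin{equation}\label{eq:DIP}
\P_\nu\big[X_t(B(y,\eps))>0\big]\leq c\,(\nu,1)\,t^{-d/2}\eps^{d-2}.
\end{equation}

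For the range, define $u_\eps(x)$, when $\val{x}>\eps$, by
\begin{equation}\label{eq:defu}
e^{-u_\eps(x)}=\P_{\delta_x}\big[\mu(B(0,\eps))=0\big]
=\P_{\delta_x}\big[\range_0(X)\cap B(0,\eps)=\emptyset\big].
\end{equation}
By \cite{Is88,Dyn} (see also \cite[chapter VI]{LG}), $u_\eps$ is finite and
positive, and it is the maximal nonnegative solution of $\Delta u=4u^2$ in
$\{\val{x}>\eps\}$. It is radial, and $u_\eps(x)=\eps^{-2}u_1(\val{x}/\eps)$,
where $u_1$ is regarded as a function on $(1,\infty)$. As this expression is
continuous in $\eps$, open and closed balls give the same function. The next
lemma is proved in section \ref{sec:appu}.

\begin{lem}\label{lem:u}
If $d\geq 5$, the limit $a_0=\lim_{r\to\infty}r^{d-2}u_1(r)$ exists in
$(0,\infty)$. If $d=4$, then $r^2\log(r)\,u_1(r)$ tends to $a_0=1/2$. Set
\[
k(z)=a_0\val{z}^{2-d},\qquad
k_\eps(z)=\varphi_d(\eps)\,u_\eps(z)\,\ind_{\{\val{z}\geq 2\eps\}} .
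\]
There is a constant $c=c(d)$ such that, for $0<\eps\leq 1/e$ and $z\neq 0$,
\[
\val{k_\eps(z)-k(z)}\leq c\,\varphi_d(\eps)^{-1/d}\,(1+\val{z}^{1-d}).
\]
\end{lem}

We set $C_0=2\pi^{d/2}a_0/\Gamma(d/2-1)$, so that $k=C_0G$. This is the
constant of \cite{Del}.

\section{The volume of the neighborhoods of the range}
\label{sec:range}

\begin{theo}\label{th:main}
Let $d\geq 4$ and $\nu\in M_f$. For every $t>0$ and every Borel set
$A\subset\R^d$, $\P_\nu$-a.s.
\begin{equation}\label{eq:main}
\lim_{\eps\to 0}\varphi_d(\eps)\val{\range_t(X)^\eps\cap A}
=C_0\int_t^\infty X_s(A)\,ds .
\end{equation}
The same statement holds with $t=0$ if and only if
\begin{equation}\label{eq:cond}
\lim_{\eps\to 0}\varphi_d(\eps)\val{(\supp\nu)^\eps}=0 .
\end{equation}
\end{theo}

Condition \eqref{eq:cond} holds if $\eps^{\rho-d}\val{(\supp\nu)^\eps}\to 0$
for some $\rho<4$. So theorem \ref{th:main} contains
\cite[theorem 2.1]{Del}. It rests on the following bound, which we prove in
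section \ref{sec:proof}.

\begin{prop}\label{prop:L2}
Let $\nu\in M_f$, $R_0>0$ and $T>0$. There is a constant $c$ such that, for
every $\eps\in(0,1/e]$ and every Borel set
$A\subset B(0,R_0)\setminus(\supp\nu)^{2\eps}$,
\[
\E_\nu\Big[\Big(\varphi_d(\eps)\big|\range_0(X)^{(\eps)}\cap A\big|
-C_0\,\mu(A)\Big)^2\,;\ X_T=0\Big]\leq c\,\varphi_d(\eps)^{-2/d}.
\]
\end{prop}

\begin{proof}[Proof of theorem \ref{th:main}]
Write $S=\supp\nu$ and $\range=\range_0(X)$. Note that
$\varphi_d(\eps)/\varphi_d(2\eps)$ stays bounded as $\eps\to0$.

\emph{First step: \eqref{eq:cond} is sufficient.} Under \eqref{eq:cond}, $S$
is compact and $\val{S}=0$. Hence a.s.\ $\range$ is compact and $\mu(S)=0$.
In particular we may assume that $A$ is bounded. For large $n$, define
$\eps_n$ by $\varphi_d(\eps_n)=n^d$, and let $A_n=A\setminus S^{2\eps_n}$.
The bound of proposition \ref{prop:L2} for $(\eps_n,A_n)$ is $cn^{-2}$, which
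is summable. Thus
\[
n^d\big|\range^{(\eps_n)}\cap A_n\big|-C_0\,\mu(A_n)\longrightarrow 0
\]
a.s.\ on $\{X_T=0\}$ for each integer $T$, and therefore a.s. Now $\mu(A_n)$
increases to $\mu(A\setminus S)=\mu(A)$, and $n^d\val{S^{2\eps_n}}\to 0$ by
\eqref{eq:cond}. So $n^d|\range^{(\eps_n)}\cap A|\to C_0\,\mu(A)$. For
$\eps_{n+1}\leq\eps<\eps_n$ we have
\[
n^d\big|\range^{(\eps_{n+1})}\cap A\big|
\leq\varphi_d(\eps)\val{\range^\eps\cap A}
\leq(n+1)^d\big|\range^{(\eps_n)}\cap A\big| .
\]
This gives \eqref{eq:main} for $t=0$.

\emph{Second step: $t>0$.} Let $\nu$ be arbitrary. By \eqref{eq:DIP} and
Fubini's theorem, for fixed $m$ and small $\eps$,
\[
\E_\nu\big[\varphi_d(\eps)\val{(\supp X_t)^\eps\cap B(0,m)}\big]
\leq c\,\varphi_d(\eps)\eps^{d-2}\leq c\,\eps .
\]
This is summable along $\eps=2^{-n}$. By monotonicity in $\eps$ and
compactness of $\supp X_t$, the measure $X_t$ a.s.\ satisfies
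\eqref{eq:cond}. The Markov property at time $t$ and the first step yield
\eqref{eq:main}.

\emph{Third step: \eqref{eq:cond} is necessary.} Suppose that \eqref{eq:main}
holds for $t=0$ and each $A$, and recall that $S\subset\range$. Taking $A=S$
shows that $\varphi_d(\eps)\val{S}$ stays bounded. So $\val{S}=0$ and
$\mu(S)=0$ a.s. Taking $A=S^{1/m}$ gives
$\limsup_{\eps\to0}\varphi_d(\eps)\val{S^\eps}\leq C_0\,\mu(S^{1/m})$, and the
right-hand side decreases to $0$ as $m\to\infty$.
\end{proof}

We end this section by recovering \cite[corollary 2.4]{Del}. The Brownian
snake appears only here, and we refer to \cite[chapters IV and V]{LG} for the
following facts. Let $\N_x$ be the excursion measure of the snake $W$ from
$x$. Let $\sigma$ be the duration of the excursion and $\hat W_s$ the tip of
the path $W_s$. The measure $\mu_W=\int_0^\sigma\delta_{\hat W_s}ds$ has
support $\range(W)=\hat W([0,\sigma])$. If $(W^i)$ are the atoms of a Poisson
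measure with intensity $\N_x$, then $\sum_i\mu_{W^i}$ is the occupation
measure $\mu$ of a super-Brownian motion started at $\delta_x$. For $r>0$,
the event $E_r=\{\range(W)\not\subset\bar B(x,r)\}$ has finite positive
$\N_x$-measure. The measure $\N_0$ is a mixture of rescaled copies of the
probability $\N_0^{(1)}=\N_0[\,\cdot\mid\sigma=1]$, under which $\mu_W$ is
ISE up to a dilation. Under $\N_x$ and under $\N_0^{(1)}$, the mean of
$\mu_W$ is absolutely continuous.

\begin{cor}\label{cor:snake}
Let $d\geq 4$. For every Borel set $A\subset\R^d$, $\N_x$-a.e.
\[
\lim_{\eps\to0}\varphi_d(\eps)\val{\range(W)^\eps\cap A}=C_0\,\mu_W(A).
\]
If $\val{\partial A}=0$, this also holds $\N_0^{(1)}$-a.s.
\end{cor}

\begin{proof}
The measure $\delta_x$ satisfies \eqref{eq:cond}. With positive probability
exactly one atom $W$ lies in $E_r$, and its conditional law is then
$\N_x[\,\cdot\mid E_r]$. On this event and for $\eps<r$, the sets
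$\range(W)^\eps$ and $\range_0(X)^\eps$ agree outside $\bar B(x,2r)$, and so
do $\mu_W$ and $\mu$. Theorem \ref{th:main} thus gives the result for
$A\setminus\bar B(x,2r)$, $\N_x$-a.e.\ on $E_r$. Off $E_r$ it is trivial for
this set. Next, a.s.\ every atom satisfies
\[
\limsup_{\eps\to0}\varphi_d(\eps)\val{\range(W^i)^\eps\cap\bar B(x,2r)}
\leq C_0\,\mu(\bar B(x,2r)),
\]
and the right-hand side tends to $0$ along $r=1/m$. A property which a.s.\
holds for all atoms holds $\N_x$-a.e. Since $\mu_W(\{x\})=0$, the first claim
follows.

Apply it to $\R^d$ and to all dyadic cubes. We find that $\N_0$-a.e.\ the
measures $\varphi_d(\eps)\ind_{\range(W)^\eps}(y)\,dy$ converge weakly to
$C_0\,\mu_W$. This property is unchanged when space is scaled by $\lambda$
and mass by $\lambda^4$, because
$\varphi_d(\eps)/\varphi_d(\lambda\eps)\to\lambda^{d-4}$. Hence it holds
$\N_0^{(1)}$-a.s. If $\val{\partial A}=0$ then $\mu_W(\partial A)=0$ a.s.,
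and the second claim follows.
\end{proof}

\section{Proof of proposition \ref{prop:L2}}
\label{sec:proof}

We fix $\eps$ and $A$, and write $\E=\E_\nu$, $\varphi=\varphi_d(\eps)$ and
$\delta=\varphi^{-1/d}$. In this section constants depend only on $d$, $R_0$,
$T$ and $(\nu,1)$. Since $1\leq\varphi\leq\eps^{3-d}$, we have
$\eps\leq\delta\leq1$ and $\varphi\eps^d\leq\delta^2$.

Two bounds on the kernels will be used. First, lemma \ref{lem:u} gives
\begin{equation}\label{eq:k1}
\sup_x\int_A\val{k_\eps-k}(x-y)\,dy\leq c\,\delta .
\end{equation}
Second, for any integrable function $h$ with $0\leq h\leq1$,
\begin{equation}\label{eq:k2}
\sup_x\int h(y)\,k(x-y)\,dy\leq c\Big(\int h(y)\,dy\Big)^{2/d}.
\end{equation}
Indeed, splitting at $\val{x-y}=r$ bounds the integral by
$cr^2+a_0r^{2-d}\int h$, and we take $r^d=\int h$.

\subsection{The martingales}

Choose a smooth function $g\geq0$ with $\{g>0\}=B(0,\eps)$. Let $v_n$ be the
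function associated with $ng$ by \eqref{eq:iscoe}. Taking $\nu=\delta_x$
there and comparing with \eqref{eq:defu}, we see that $v_n(x)$ increases with
$n$, and that its limit is $u_\eps(x)$ when $\val{x}>\eps$. For $y\in A$, set
\[
Z^{n,y}_s=\exp\Big[-\big(X_s,v_n(\cdot-y)\big)
-n\int_0^s\big(X_r,g(\cdot-y)\big)\,dr\Big]\in[0,1].
\]
We have $v_n\leq nGg=O((1+\val{x})^{2-d})$. So lemma \ref{lem:green} applies
to the translates of $f=ng-2v_n^2$, for which $Gf=v_n$. It gives
\[
-\log Z^{n,y}_s=-\log Z^{n,y}_0+\int_0^s\!\!\int v_n(x-y)\,M(dr,dx)
+2\int_0^s\big(X_r,v_n(\cdot-y)^2\big)\,dr .
\]
The last term is half the quadratic variation of the stochastic integral.
By It\^o's formula,
\begin{equation}\label{eq:Z}
Z^{n,y}_s=Z^{n,y}_0-\int_0^s\!\!\int Z^{n,y}_r\,v_n(x-y)\,M(dr,dx).
\end{equation}
As $n\to\infty$, $Z^{n,y}_s$ decreases to a limit $Z^y_s$. Since
$d(y,\supp\nu)>2\eps$, we have
\[
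\E[Z^y_s]=Z^y_0=e^{-(\nu,u_\eps(\cdot-y))}.
\]
On $\{X_T=0\}$, $Z^y_T$ is the indicator of $\{\mu(B(y,\eps))=0\}$, that is,
of $\{y\notin\range_0(X)^{(\eps)}\}$. Define
\begin{align*}
V_s&=\int_A(1-Z^y_s)\,dy,\\
D_s&=\varphi V_s-C_0\Big[(X_s,G\ind_A)+\int_0^sX_r(A)\,dr\Big],\\
H_s(x)&=\int_A\big[Z^y_s\,k_\eps(x-y)-k(x-y)\big]\,dy .
\end{align*}
On $\{X_T=0\}$ we have
$D_T=\varphi\,|\range_0(X)^{(\eps)}\cap A|-C_0\,\mu(A)$. It therefore suffices
to prove that $\E[D_T^2]\leq c\,\delta^2$.

Note that $0\leq V_s\leq\val{A}$ and $\E[V_s]=V_0$. Writing
$Zk_\eps-k=Z(k_\eps-k)-(1-Z)k$ and using \eqref{eq:k1} and \eqref{eq:k2}, we
get
\begin{equation}\label{eq:H}
\sup_x\val{H_s(x)}\leq c\,\delta+c\,V_s^{2/d}.
\end{equation}

\subsection{A bound on the initial value}

Apply the inequalities $be^{-b}\leq1-e^{-b}\leq b$ to
$b=(\nu,u_\eps(\cdot-y))$, for which $\varphi b=\int\nu(dx)\,k_\eps(x-y)$.
After integration over $y\in A$, this gives
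\[
(\nu,H_0)\leq D_0\leq\int\nu(dx)\int_A(k_\eps-k)(x-y)\,dy\leq c\,\delta .
\]
The upper bound shows that $\varphi V_0\leq C_0(\nu,G\ind_A)+c\,\delta\leq c$.
The lower bound and \eqref{eq:H} then give $D_0\geq-c\,\delta$. Thus
\begin{equation}\label{eq:zero}
V_0\leq c\,\varphi^{-1}=c\,\delta^d\qquad\text{and}\qquad
\val{D_0}\leq c\,\delta .
\end{equation}

\subsection{A bound on the stochastic integral}

Let $D^n_s$ be defined as $D_s$, with $Z^{n,y}_s$ in place of $Z^y_s$. We
integrate \eqref{eq:Z} over $y\in A$ and use \eqref{eq:green} with
$f=\ind_A$. This yields
\begin{equation}\label{eq:D}
D^n_T=D^n_0+\int_0^T\!\!\int\big[H^n_s(x)+K^n_s(x)\big]\,M(ds,dx),
\end{equation}
with the bounded predictable integrands
\begin{align*}
H^n_s(x)&=\varphi\int_{A\setminus B(x,2\eps)}Z^{n,y}_s\,v_n(x-y)\,dy
-\int_Ak(x-y)\,dy,\\
K^n_s(x)&=\varphi\int_{A\cap B(x,2\eps)}Z^{n,y}_s\,v_n(x-y)\,dy .
\end{align*}
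For an integrand $F$, set $\|F\|^2=4\,\E\int_0^T(X_s,F_s^2)\,ds$. This is the
second moment of its stochastic integral.

\textbf{The term $K^n$.} By the Cauchy--Schwarz inequality,
\[
K^n_s(x)^2\leq\varphi^2\val{B(0,2\eps)}
\int_A\big[Z^{n,y}_s\,v_n(x-y)\big]^2dy .
\]
The expression in brackets is the integrand of \eqref{eq:Z}, so its squared
norm is $\Var(Z^{n,y}_T)$. As $Z^{n,y}_T$ takes its values in $[0,1]$, this
variance is at most $\E[1-Z^{n,y}_T]\leq1-Z^y_0$. With \eqref{eq:zero} we
obtain, uniformly in $n$,
\begin{equation}\label{eq:K}
\|K^n\|^2\leq\varphi^2\val{B(0,2\eps)}\,V_0\leq c\,\varphi\,\eps^d
\leq c\,\delta^2 .
\end{equation}

\textbf{The term $H^n$.} Outside $B(0,2\eps)$, $\varphi v_n$ increases to
$k_\eps$. Hence $H^n$ converges to $H$ pointwise and boundedly, and
$\|H^n\|\to\|H\|$. We use in turn the Cauchy--Schwarz inequality, the bound
$V_s\leq\val{A}$, and Jensen's inequality (recall that $4/d\leq1$). For
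$s\leq T$ they give
\[
\E\big[(X_s,1)V_s^{4/d}\big]\leq c\,\E\big[V_s^{8/d}\big]^{1/2}
\leq c\,\E\big[V_s^{4/d}\big]^{1/2}\leq c\,V_0^{2/d}\leq c\,\delta^2 .
\]
By \eqref{eq:H}, it follows that $\|H\|^2\leq c\,\delta^2$.

\textbf{Conclusion.} We have $D^n_T\to D_T$ and $D^n_0\to D_0$. By Fatou's
lemma, \eqref{eq:D}, \eqref{eq:zero} and \eqref{eq:K},
\[
\E[D_T^2]^{1/2}\leq\val{D_0}+\|H\|+\sup_n\|K^n\|\leq c\,\delta .
\]
This proves proposition \ref{prop:L2}. \qed

\section{Appendix}

\subsection{The martingale problem for potentials}
\label{sec:appgreen}

\begin{proof}[Proof of lemma \ref{lem:green}]
The function $F(x)=(1+\val{x})^{-4}$ belongs to $L^\infty\cap L^{d/3}$, while
$G\in L^1+L^{d/(d-3)}$. So $Gf$ is bounded and continuous whenever
$\val{f}\leq cF$. If $f$ is smooth with compact support, then $Gf\in C_b^2$
and $\frac12\Delta Gf=-f$, so \eqref{eq:green} is a case of \eqref{eq:MP}.
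Suppose now that $f_j\to f$ pointwise with $\val{f_j}\leq cF$. Then
$Gf_j\to Gf$ pointwise and boundedly, and for fixed $s$ each term of
\eqref{eq:green} converges in $L^2$. The monotone class theorem extends
\eqref{eq:green} to bounded Borel functions with bounded support, and
truncation gives the general case. Both sides are continuous in $s$, so the
identity holds for all $s$ simultaneously.
\end{proof}

\subsection{The estimate on $u_\eps$}
\label{sec:appu}

\begin{proof}[Proof of lemma \ref{lem:u}]
For $s>0$ let $w(s)=e^{2s}u_1(e^s)$, so that
\[
u_\eps(z)=\val{z}^{-2}\,w\big(\log(\val{z}/\eps)\big).
\]
The function $w$ is positive. It is nonincreasing, because $u_\eps(z)$ is
nondecreasing in $\eps$ by \eqref{eq:defu}. In terms of $h=w'+(d-4)w$, the
equation $u_1''+\frac{d-1}{r}u_1'=4u_1^2$ reads $h'-2h=4w^2$. Therefore
\begin{equation}\label{eq:w}
w'(s)+(d-4)w(s)=-4\int_0^\infty e^{-2\tau}w(s+\tau)^2\,d\tau
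\ \in\ [-2w(s)^2,\,0].
\end{equation}
There is no additional multiple of $e^{2s}$, since it would make $w$
unbounded at infinity.

Write $r=\val{z}$, $\varphi=\varphi_d(\eps)$ and $\delta=\varphi^{-1/d}$, and
recall that $\eps\leq\delta$. If $r<2\eps$, then
$\val{k_\eps(z)-k(z)}=a_0r^{2-d}\leq2a_0\,\eps\,r^{1-d}$, as required. From
now on $r\geq2\eps$, so that $s=\log(r/\eps)\geq\log2$.

\emph{The case $d\geq5$.} Let $q(s)=e^{(d-4)s}w(s)=e^{(d-2)s}u_1(e^s)$. By
\eqref{eq:w},
\[
0\leq(1/q)'(s)\leq2e^{-(d-4)s}\leq2e^{-s}.
\]
So $q$ decreases to a limit $a_0>0$, and $0\leq1/a_0-1/q(s)\leq2e^{-s}$.
Since $q(s)\leq q(\log2)$, we get $\val{q(s)-a_0}\leq c\,e^{-s}=c\,\eps/r$.
As $k_\eps(z)=r^{2-d}q(s)$, this gives
$\val{k_\eps(z)-k(z)}\leq c\,\eps\,r^{1-d}$.

\emph{The case $d=4$.} Now \eqref{eq:w} gives $(1/w)'\leq2$, whence
$w(s+\tau)\geq w(s)/(1+2\tau w(s))$. Insert this in \eqref{eq:w} and apply
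Jensen's inequality for the law $2e^{-2\tau}d\tau$. We obtain
\[
2\,(1+w)^{-2}\leq(1/w)'\leq2 .
\]
On $[\log2,\infty)$ the left-hand side is bounded away from $0$, so
$w(s)\leq c/s$. Then $0\leq2-(1/w)'\leq4w\leq c/s$, and by integration
$\val{1/w(s)-2s}\leq c\sqrt s$. In particular $sw(s)\to1/2=a_0$. Set
$\ell=1+\val{\log r}$. Since $s=\varphi+\log r\geq\log 2$, we have
$\varphi\leq c\,\ell s$, and
\[
\val{\varphi\,w(s)-\tfrac12}
=\frac{w(s)}{2}\val{2\varphi-\frac1{w(s)}}
\leq c\,\frac{\ell+\sqrt s}{s}\leq\frac{c\,\ell}{\sqrt s}
\leq c\,\ell^{3/2}\varphi^{-1/2}.
\]
To conclude, note that $k_\eps(z)=r^{-2}\varphi\,w(s)$, that
$r^{-2}\ell^{3/2}\leq c(1+r^{-3})$, and that $\varphi^{-1/2}\leq\delta$.
\end{proof}

\end{document}
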